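\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

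\begin{document}

\title[Periodic Solutions of Newtonian Systems]{Periodic Solutions of
Autonomous Newtonian Systems via the Poincar\'e--Hopf Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Fura, Ratajczak and Rybicki on the
existence and continuation of non-stationary periodic solutions of
asymptotically linear Newtonian systems. The ordinary index of a vector field
and one a priori estimate replace the equivariant gradient degree and the
splitting lemmas. When the problem is degenerate at infinity, we assume that
the Hessian of the potential converges there. The original proof uses this
assumption although the original statement omits it, and we show by an example
that the statement is false without it.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with $T$-periodic solutions of the system
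\begin{equation}\label{sys}
\ddot u=-V'(u),
\end{equation}
where $V\in C^2(\bR^n,\bR)$ and
\begin{enumerate}
\item[(i)] the gradient $V'$ has finitely many zeros $p_1,\dots,p_q$,
\item[(ii)] $V'(x)=V''(\infty)x+o(|x|)$ as $|x|\to\infty$, for some symmetric
matrix $V''(\infty)$.
\end{enumerate}

Amann and Zehnder \cite{AZ} treated the case $q=1$, and Benci and Fortunato
\cite{BF} treated any $q$ under non-degeneracy assumptions. Fura, Ratajczak and
Rybicki \cite{FRR} allowed degeneracy and resonance at every $p_i$ and at
infinity. Their main result, Theorem 5.2.2 of \cite{FRR}, obtains a
non-stationary $T$-periodic solution from an inequality between Brouwer indices
of $-V'$ weighted by numbers of eigenvalues of $V''$. Their Theorem 5.3.1
continues such solutions in a parameter. The proofs rest on the degree for
$SO(2)$-equivariant gradient maps \cite{Da,Ry,Ge}, on its product formula in
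the tom Dieck ring, and on splitting lemmas at a point and at infinity
\cite{BL}. The later work known to us, for instance \cite{FR,RR,Go}, also
relies on equivariant gradient degrees.

Our first aim is to prove both theorems with none of these tools. We add to the
action a small multiple of a sum of seminorms. This keeps its critical points
away from the functions that have a shorter period, so that critical orbits can
be counted by the Poincar\'e--Hopf index on an ordinary manifold. Near $p_i$
and near infinity, a linear homotopy makes the action quadratic in the Fourier
modes that matter. The deformed action has an additional symmetry, which
reduces the count to a calculation in one real variable.

Our second aim is to correct the statements, which are false as printed.
Example \ref{counter} satisfies all the hypotheses of Theorem 5.2.2 of
\cite{FRR} and has no non-stationary $T$-periodic solution. The reason is that
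the proof in \cite{FRR} uses a condition at infinity, labelled (F.4) there,
which does not follow from (ii). Tested on constant functions, (F.4) gives
$V''(x)\to V''(\infty)$. We work with the weaker condition
\begin{enumerate}
\item[(iii$_T$)] either $V''(x)\to V''(\infty)$ as $|x|\to\infty$, or the
system $\ddot u=-V''(\infty)u$ has no non-zero $T$-periodic solution.
\end{enumerate}
It holds in all the examples of \cite{FRR}. We impose no other restriction on
$V$, and we obtain all the conclusions of the two theorems.

Several of the ideas have earlier sources. Counting critical orbits of one
isotropy type underlies \cite{Da,Ry,Ge}. Bart\l omiejczyk and Nowak-Przygodzki
\cite{BN} do this explicitly on orbit manifolds, removing the smaller strata by
an induction with tubular neighbourhoods. Our sum of seminorms takes the place
of that induction, and we know of no earlier use of it for this purpose. Lemma
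\ref{apriori} is a direct counterpart of Corollary 3.1 of \cite{FRR}, and its
rescaling at infinity is a familiar device in resonance problems. Lemma
\ref{split} adapts the classical localization of the Euler characteristic at
the zeros of a Killing field \cite{Ko}. The continuation argument is the usual
one, as in \cite{Ra}.

The article is arranged as follows. In Section \ref{prelim} we define the count
of critical orbits. Section \ref{homot} contains the homotopy and the a priori
estimate. In Section \ref{comp} we evaluate the count at a stationary solution
and at infinity. The main results, Theorems \ref{exist} and \ref{cont}, are
stated and proved in Section \ref{main}. Section \ref{illu} gives the
counterexample.

\section{Preliminaries}\label{prelim}

Put $\cP=\{p_1,\dots,p_q,\infty\}$. For $p\in\cP$ let $\ind(-V',p)$ be the
Brouwer degree of $-V'$ on a small ball around $p$, or on a large ball around
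$0$ if $p=\infty$. Let $j_k(A,T)$ be the number of eigenvalues of a symmetric
matrix $A$ that exceed $(2\pi k/T)^2$, counted with multiplicity. The set of
\emph{resonant modes} at $p$ is the finite set
\[
R(p,T)=\{m\in\bN:\ (2\pi m/T)^2\in\sigma(V''(p))\},\qquad \bN=\{1,2,\dots\}.
\]
We agree that $\gcd\emptyset=0$. Until Section \ref{main} the period is
$T=2\pi$, we write $R(p)=R(p,2\pi)$, and $\int$ is the integral over a period.

We need the following classical facts, for which see \cite{FPS}. Let $U$ be an
open subset of a smooth manifold $M$, and let $\omega$ be a continuous $1$-form
on $U$ with compact zero set. A Riemannian metric turns $\omega$ into a vector
field. Its Poincar\'e--Hopf index $\Ind(\omega,U)\in\bZ$ does not depend on the
metric and has three properties.
\begin{enumerate}
\item[(I1)] If $U$ lies in a chart, the index is the Brouwer degree of the
vector of coefficients of $\omega$.
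\item[(I2)] If all the zeros lie in disjoint open sets
$U_1,\dots,U_r\subset U$, where $r\ge0$, then
$\Ind(\omega,U)=\sum_i\Ind(\omega,U_i)$.
\item[(I3)] If $\omega_s$ is a continuous family of forms on the slices $U_s$
of an open subset of $M\times[a,b]$, and the family has compact zero set, then
$\Ind(\omega_s,U_s)$ does not depend on $s$.
\end{enumerate}
Property (I3) is usually stated for $U\times[a,b]$. By (I2), the general case
reduces to that one locally in $s$.

Let $\bH=H^1(\bR/2\pi\bZ,\bR^n)$, with $\|u\|^2=\int(|\dot u|^2+|u|^2)$. The
group $SO(2)$ acts by time shifts, and ``invariant'' refers to this action. We
identify $\bR^n$ with the constant functions and write
\[
u(t)=x+\re\sum_{m\ge1}z_me^{imt},\qquad x\in\bR^n,\quad z_m\in\bC^n.
\]
The mode $m$ \emph{occurs} in $u$ if $z_m\ne0$. The minimal period of a
non-constant $u$ is $2\pi$ divided by the greatest common divisor of the modes
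that occur. For an integer $\nu\ge0$, let $P_\nu$ be the projection that keeps
$x$ and the modes divisible by $\nu$, and let $Q_\nu=Id-P_\nu$. Thus $P_\nu$
projects onto the $2\pi/\nu$-periodic functions, and $P_0$ onto the constants.
These projections commute, and they are orthogonal in $\bH$ and in $L^2$.

For $N\ge2$ let $\bH_N$ be the space of trigonometric polynomials of degree at
most $N$. Its elements of minimal period $2\pi$ form the open set
\[
\bH_N^*=\{u\in\bH_N:\ Q_\nu u\neq0\ \text{ for }\nu=2,\dots,N\}.
\]
The action on $\bH_N^*$ is free, so $M=\bH_N^*/SO(2)$ is a smooth manifold. For
an invariant set $\Omega$ put $\Omega^*=(\Omega\cap\bH_N^*)/SO(2)$. Invariant
functions will be regarded as functions on $M$. One of them is
\[
\rho(u)=\sum_{\nu=2}^N\|Q_\nu u\|,
\]
which is smooth on $\bH_N^*$.

\begin{Lemma}\label{count}
Let $f\in C^1(\bH_N,\bR)$ be invariant, and let $\Omega\subset\bH_N$ be open,
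bounded and invariant, with $\nabla f\ne0$ on $\partial\Omega$. Then the integer
\[
D(f,\Omega)=\Ind\big(d(f+\eps\rho),\Omega^*\big)
\]
is defined, and independent of $\eps$, for all small $\eps>0$. Moreover:
\begin{enumerate}
\item[(a)] If the critical points of $f$ in $\Omega$ lie in disjoint open
invariant sets $\Omega_1,\dots,\Omega_r\subset\Omega$, then
$D(f,\Omega)=\sum_iD(f,\Omega_i)$. In particular, $D(f,\Omega)=0$ if there are
no critical points in $\Omega$.
\item[(b)] Let $f_s$, $s\in[a,b]$, be invariant, with $\nabla f_s(u)$
continuous in $(u,s)$. Let $\cO$ be a bounded, invariant, relatively open
subset of $\bH_N\times[a,b]$, with $\nabla f_s(u)\ne0$ on its relative
boundary. Then $D(f_s,\cO_s)$ does not depend on $s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $f_s$ and $\cO$ as in (b), which includes the case of a single pair
$(f,\Omega)$. The gradient $\nabla\rho(u)=\sum_\mu Q_\mu u/\|Q_\mu u\|$ has
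norm less than $N$. So, given a compact set on which $\nabla f_s\ne0$, the
functions $f_s+\eps\rho$ have no critical points in it when $\eps$ is small.
This applies to the boundary of $\cO$, and to
$\overline\Omega\setminus\bigcup_i\Omega_i$ in (a).

Let $u\in\bH_N^*$ be a critical point of $f_s+\eps\rho$, and let
$2\le\nu\le N$. Since
$\langle Q_\mu u,Q_\nu u\rangle=\|Q_\mu Q_\nu u\|^2\ge0$, we have
\[
-\langle\nabla f_s(u),Q_\nu u\rangle
=\eps\langle\nabla\rho(u),Q_\nu u\rangle\ge\eps\|Q_\nu u\|,
\qquad\text{so}\qquad \|Q_\nu\nabla f_s(u)\|\ge\eps.
\]
On the other hand, $Q_\nu\nabla f_s$ vanishes wherever $Q_\nu u=0$, because
$\nabla f_s$ commutes with the shift by $2\pi/\nu$. Hence a limit of such
critical points lies again in $\bH_N^*$, as long as $\eps$ stays away from $0$.
The critical points in $\cO$ therefore form a compact set, even when $\eps$
runs over a compact interval of small positive numbers. All the assertions now
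follow from (I2) and (I3).
\end{proof}

\begin{Lemma}\label{galerkin}
Let $\Psi_s\in C^1(\bH,\bR)$, $s\in[a,b]$, satisfy
$\nabla\Psi_s(u)=u-K(u,s)$, where $K$ is continuous and maps bounded sets to
relatively compact sets. If a closed bounded subset of $\bH\times[a,b]$
contains no critical point of the family $\Psi_s$, then for large $N$ it
contains no critical point of the family $\Psi_s|_{\bH_N}$.
\end{Lemma}

\begin{proof}
Otherwise the set contains points $(u_j,s_j)$ such that $u_j$ is the orthogonal
projection of $K(u_j,s_j)$ onto $\bH_{N_j}$, with $N_j\to\infty$. Along a
subsequence, $s_j\to s$ and $K(u_j,s_j)\to u$. Then $u_j\to u$, so $(u,s)$
belongs to the set and $u=K(u,s)$, a contradiction.
\end{proof}

All the functionals below are of this form, since $\bH$ embeds compactly in
$C^0$. For an invariant $\Psi$ and $\Omega\subset\bH$ we write
$D_N(\Psi,\Omega)=D(\Psi|_{\bH_N},\Omega\cap\bH_N)$. By Lemma \ref{galerkin},
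whenever the hypotheses of (a) or (b) hold in $\bH$, the conclusion holds for
$D_N$ with all large $N$.

\section{An Admissible Gradient Homotopy}\label{homot}

The $2\pi$-periodic solutions of \eqref{sys} are the critical points of the
invariant functional
\[
\Phi(u)=\int\Big(\tfrac12|\dot u|^2-V(u)\Big).
\]
We say that $u$ is \emph{near} $p\in\cP$ if $\|u-p\|$ is small or, for
$p=\infty$, if $\|u\|$ is large. We call $p$ \emph{isolated} if no periodic
solution of the given period, other than $p$, is near $p$. In this section and
the next we assume (i), (ii) and (iii$_{2\pi}$).

Fix $p\in\cP$ and an integer $\nu\ge0$. Put $A=V''(p)$ and
$W(x)=V(x)-\frac12(Ax,x)$. Write $v=P_\nu u$ and $w=Q_\nu u$, and define for
$s\in[0,1]$
\[
\Phi_s(u)=\int\Big(\tfrac12|\dot u|^2-\tfrac12(Au,u)-(1-s)W(u)-sW(v)\Big).
\]
These functionals are invariant, $\Phi_0=\Phi$, and
\begin{equation}\label{end}
\Phi_1(u)=\Phi(v)+\tfrac12\int\big(|\dot w|^2-(Aw,w)\big).
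\end{equation}
The function $W'(v)$ has every period that $v$ has, so $Q_\nu W'(v)=0$. Hence
the critical points of $\Phi_s$ are the $2\pi$-periodic solutions of
\begin{equation}\label{EL}
\ddot u+Au+(1-s)W'(u)+sW'(v)=0.
\end{equation}

\begin{Lemma}\label{apriori}
Let $u$ be a critical point of $\Phi_s$ such that no mode of $R(p)$ occurs in
$w=Q_\nu u$. If $u$ is sufficiently near $p$, uniformly in $s$, then $w=0$, and
consequently $u$ solves \eqref{sys}.
\end{Lemma}

\begin{proof}
Applying $Q_\nu$ to \eqref{EL} and using $Q_\nu W'(v)=0$, we get
\[
\ddot w+Aw=-(1-s)Q_\nu(Bw),\qquad
B(t)=\int_0^1W''\big(v(t)+\tau w(t)\big)\,d\tau.
\]
The mean of $w$ is zero, and $m\,|(A-m^2)^{-1}|$ is bounded over
$m\in\bN\setminus R(p)$. Therefore
\[
\|w\|\le C\|\ddot w+Aw\|_{L^2}\le C\|B\|_{L^2}\|w\|_{L^\infty}
\le C'\|B\|_{L^2}\|w\|.
\]
Suppose that the lemma fails along a sequence $u_j$ tending to $p$. Then
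$\|B_j\|_{L^2}\ge1/C'$. If $p$ is finite this is impossible, since
$v_j+\tau w_j\to p$ uniformly and $W''(p)=0$.

Let $p=\infty$ and $y_j=u_j/\|u_j\|$. By (ii) and \eqref{EL},
$\ddot y_j+Ay_j\to0$ uniformly. So a subsequence converges in $C^1$ to some $y$
with $\|y\|=1$ and $\ddot y+Ay=0$. This excludes the second alternative of
(iii$_{2\pi}$). Thus $W''$ tends to $0$ at infinity, and in particular it is
bounded. Only modes of $R(\infty)$ occur in $y$, and none of them occurs in
$Q_\nu y=\lim w_j/\|u_j\|$. Hence $Q_\nu y=0$, and
$(v_j+\tau w_j)/\|u_j\|\to y$ uniformly. The non-zero trigonometric polynomial
$y$ has finitely many zeros in a period, and at every other $t$ we have
$|v_j(t)+\tau w_j(t)|\to\infty$. Dominated convergence gives
$\|B_j\|_{L^2}\to0$, a contradiction.
\end{proof}

\section{Computation of the Index}\label{comp}

We keep the notation of Section \ref{homot}.

\begin{Lemma}\label{split}
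Let $\nu\ne1$. Let $\Omega\subset\bH_N$ be an open ball centred at a constant,
with no critical point of $f=\Phi_1|_{\bH_N}$ on its boundary. Then
\[
D(f,\Omega)=-j_1(A,2\pi)\cdot\deg_{\rm B}(-V',\Omega\cap\bR^n,0).
\]
\end{Lemma}

\begin{proof}
Put $g=f+\eps\rho$ with $\eps>0$ small. Let $e_1,\dots,e_n$ be orthonormal
eigenvectors of $A$, with eigenvalues $a_1,\dots,a_n$, and write
$z_m=\sum_lz_{ml}e_l$.

\emph{Step 1: a second symmetry.} By \eqref{end}, $g$ does not change when a
single coordinate $z_{ml}$ with $\nu\nmid m$ is rotated. Choose distinct
non-zero real numbers $b_{ml}$ for $\nu\nmid m$, and put $b_{ml}=0$ for
$\nu\mid m$. The flow $\dot x=0$, $\dot z_{ml}=imb_{ml}z_{ml}$ preserves $g$
and commutes with the time shifts, which are given by $\dot z_{ml}=imz_{ml}$.
So it induces a vector field $Y$ on $M$ with $dg(Y)=0$.

The field $Y$ vanishes at the orbit of $u\in\bH_N^*$ exactly when all the
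non-zero coordinates $z_{ml}$ of $u$ have the same $b_{ml}$. The common value
is not $0$, because $u$ has minimal period $2\pi$ and $\nu\neq1$. Hence only
one $z_{ml}$ is non-zero, and it has $m=1$. Thus the zero set of $Y$ consists
of the $n$ half-spaces
\[
Z_l=\{x+r\cos t\;e_l:\ x\in\bR^n,\ r>0\}\subset M,\qquad l=1,\dots,n.
\]

\emph{Step 2: localization.} Let $Y^\flat$ be the $1$-form dual to $Y$ in some
Riemannian metric on $M$. The form $dg+sY^\flat$ takes the value $s|Y|^2$ on
$Y$. So for $s>0$ its zeros are the common zeros of $dg$ and $Y$. By (I3) and
(I2),
\[
D(f,\Omega)=\sum_{l=1}^n\Ind(dg+Y^\flat,U_l),
\]
where $U_l$ is the open part of $\Omega^*$ on which $z_{1l}\ne0$ and
$|z_{1l}|>|z_{1l'}|$ for all $l'\neq l$.

\emph{Step 3: one half-space.} Every orbit in $U_l$ has exactly one point with
$z_{1l}=r>0$. This gives a chart $(x,r,\zeta)$, where $\zeta$ is the vector of
the remaining complex coordinates and $Z_l=\{\zeta=0\}$. In this chart
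$Y=(0,0,i\Lambda\zeta)$, where $\Lambda$ is the diagonal matrix with the
non-zero real entries $m(b_{ml'}-b_{1l})$. By \eqref{end},
\[
g(x,r,0)=-2\pi V(x)+\tfrac\pi2(1-a_l)r^2+c\eps r,\qquad c=(N-1)\sqrt{2\pi}.
\]
Let $\omega$ be the form with the vector of coefficients
\begin{equation}\label{product}
\big(-2\pi V'(x),\ \ \pi(1-a_l)r+c\eps,\ \ i\Lambda\zeta\big).
\end{equation}
Where $\zeta\ne0$, both $\omega$ and $dg+Y^\flat$ are positive on $Y$. Where
$\zeta=0$, they have the same $x$- and $r$-components. So every zero of a convex
combination of the two forms is one of the finitely many zeros of
\eqref{product}, and the two forms have the same index on $U_l$.

If $a_l\le1$, then \eqref{product} has no zeros. If $a_l>1$, its zeros are the
points $\big(p_i,\,c\eps/(\pi(a_l-1)),\,0\big)$. No $p_i$ lies on
$\partial\Omega$, as each $p_i$ is a critical point of $f$. So for small $\eps$
such a point lies in $U_l$ exactly when $p_i\in\Omega$. The three factors of
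\eqref{product} have local degrees $\ind(-V',p_i)$, $-1$ and $+1$, the last
because $i\Lambda$ is complex linear and invertible. By (I1), each eigenvalue
$a_l>1$ therefore contributes $-\deg_{\rm B}(-V',\Omega\cap\bR^n,0)$ to
$D(f,\Omega)$.
\end{proof}

\begin{Corollary}\label{local}
Let $p\in\cP$ be isolated, with $\gcd R(p)\ne1$. Let $\Omega_p\subset\bH$ be a
sufficiently small open ball centred at $p$ or, for $p=\infty$, a sufficiently
large one centred at $0$. Then for all large $N$
\[
D_N(\Phi,\Omega_p)=-\ind(-V',p)\,j_1(V''(p),2\pi).
\]
\end{Corollary}

\begin{proof}
Take $\nu=\gcd R(p)$. Then no mode of $R(p)$ occurs in $Q_\nu u$, whatever $u$
is. By Lemma \ref{apriori}, a critical point of $\Phi_s$ on $\partial\Omega_p$
would solve \eqref{sys}, so there is none. Hence
$D_N(\Phi,\Omega_p)=D_N(\Phi_1,\Omega_p)$ for large $N$, and Lemma \ref{split}
applies.
\end{proof}

\section{Non-stationary Periodic Solutions}\label{main}

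Now let $T>0$ be arbitrary, and let $\bH^1_T$ be the $H^1$ space of
$T$-periodic functions. Put
\[
\bK=\{\gcd S:\ \emptyset\ne S\subset R(p,T)\ \text{ for some }p\in\cP\}.
\]
The index hypothesis of \cite{FRR}, in the form given in Remark 5.2.5 there, is
that for some $k\in\bN\setminus\bK$
\begin{equation}\label{ineq}
\ind(-V',\infty)\,j_k(V''(\infty),T)\ \neq\
\sum_{i=1}^q\ind(-V',p_i)\,j_k(V''(p_i),T).
\end{equation}

\subsection{Existence of Periodic Solutions}

\begin{Theorem}\label{exist}
Let $V$ satisfy {\rm(i)}, {\rm(ii)} and {\rm(iii$_T$)}.
\begin{enumerate}
\item[(a)] If \eqref{ineq} holds for some $k\in\bN\setminus\bK$, then
\eqref{sys} has a non-stationary $T$-periodic solution. It can be chosen to be
$T/k$-periodic.
\item[(b)] Let $p\in\cP$. Every non-stationary $T$-periodic solution
sufficiently near $p$ has minimal period $T/\gcd S$ for some non-empty
$S\subset R(p,T)$. In particular, $R(p,T)\ne\emptyset$ if $p$ is not isolated.
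\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Rescale time so that $T/k$ becomes $2\pi$. This multiplies $V$ by a
positive constant, turns $j_k$ into $j_1$, and turns (iii$_{T/k}$), which
follows from (iii$_T$), into (iii$_{2\pi}$). The new resonant modes are
$R(p)=\{m: km\in R(p,T)\}$, and $k\notin\bK$ gives $\gcd R(p)\ne1$.

If some $p\in\cP$ is not isolated, then by (i) there are non-stationary
solutions, and we are done. Otherwise choose the balls of Corollary \ref{local}
so that $\Omega_\infty$ contains all the solutions, and so that the closed
balls $\overline{\Omega}_{p_i}$ are disjoint, lie in $\Omega_\infty$ and
contain no solutions except their centres. Put
$\Omega=\Omega_\infty\setminus\bigcup_i\overline{\Omega}_{p_i}$. By Lemma
\ref{count}(a), Corollary \ref{local} and \eqref{ineq},
\begin{equation}\label{nonzero}
D_N(\Phi,\Omega)=D_N(\Phi,\Omega_\infty)-\sum_{i=1}^qD_N(\Phi,\Omega_{p_i})
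\ne0\qquad\text{for all large }N.
\end{equation}
Hence $\Phi$ has a critical point in $\Omega$, and it is none of the $p_i$.

(b) Rescale time so that $T=2\pi$. Let $u$ be a non-stationary solution near
$p$, let $S$ be the set of modes of $R(p)$ that occur in $u$, and let
$\nu=\gcd S$. No mode of $R(p)$ occurs in $Q_\nu u$. Only finitely many values
of $\nu$ are possible, so Lemma \ref{apriori} with $s=0$ gives $u=P_\nu u$ on a
neighbourhood of $p$ that does not depend on $S$. As $u$ is not constant,
$S\ne\emptyset$. The modes that occur in $u$ are multiples of $\nu$ and include
$S$, so their greatest common divisor is $\nu$.
\end{proof}

\begin{Remark}
The proof of (a) uses only (iii$_{T/k}$), and the proof of (b) uses (iii$_T$)
only for $p=\infty$. The case $\bK=\emptyset$ of (a) corresponds to Theorem
5.2.1 of \cite{FRR}.
\end{Remark}

\subsection{Continuation of Periodic Solutions}

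Consider the systems $\ddot u=-V_\lambda'(u)$, $\lambda\in\bR$, where
$V_\lambda\in C^2(\bR^n,\bR)$. As usual, a family is understood to be
continuous: $V'_\lambda(x)$ is continuous in $(x,\lambda)$.

\begin{Theorem}\label{cont}
Let $V_0$ satisfy the hypotheses of Theorem \ref{exist}(a). Then either the
non-stationary $T$-periodic solutions for $\lambda=0$ accumulate at some
$p\in\cP$, with the minimal periods given by Theorem \ref{exist}(b), or there
are closed connected sets of solutions
\[
\cC^+\subset\bH^1_T\times[0,\infty),\qquad
\cC^-\subset\bH^1_T\times(-\infty,0],
\]
each of which
\begin{enumerate}
\item[(C1)] contains a pair $(u,0)$ with $u$ non-stationary, and
\item[(C2)] is unbounded or contains one of the pairs $(p_i,0)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
It suffices to find $\cC^+$, and to find it among the $T/k$-periodic functions.
Rescale as in the proof of Theorem \ref{exist}(a). We may assume that every
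$p\in\cP$ is isolated, so that \eqref{nonzero} holds for the action $\Phi$ of
$V_0$. Let $\cS\subset\bH\times[0,\infty)$ be the set of all solutions. It is
closed, and its closed bounded subsets are compact. The non-stationary
solutions with $\lambda=0$ form the compact set
$\cS_0=\cS\cap(\Omega\times\{0\})$.

Suppose that every component of $\cS$ that meets $\cS_0$ is bounded and
contains no $(p_i,0)$. In a locally compact metric space, a compact component
has arbitrarily small neighbourhoods that are both compact and open; this is a
form of Whyburn's lemma \cite[Chapter I]{Wh}. Covering $\cS_0$ by finitely many
of these, we get a compact, relatively open set $\cK\subset\cS$ that contains
$\cS_0$ and no $(p_i,0)$. It is invariant, because orbits are connected.

Let $\cO$ be the open $\delta$-neighbourhood of $\cK$ in
$\bH\times[0,\infty)$, where $0<\delta<\dist(\cK,\cS\setminus\cK)$. There are
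no solutions on its relative boundary, and $\cO_\lambda$ is empty for large
$\lambda$. By Lemma \ref{count}(b), $D_N(\Phi,\cO_0)=0$ for large $N$. But
$\cO_0$ and $\Omega$ contain the same critical points of $\Phi$, so Lemma
\ref{count}(a) gives
\[
D_N(\Phi,\cO_0)=D_N(\Phi,\cO_0\cap\Omega)=D_N(\Phi,\Omega)
\]
for large $N$. This contradicts \eqref{nonzero}.
\end{proof}

\section{Illustration}\label{illu}

The potentials in Section 6 of \cite{FRR}, among them that of the circular
Sitnikov problem, have the form $\frac12(Ax,x)-(|x|^2+a)^{-1/2}$ with $a>0$.
They satisfy (iii$_T$) for every $T$. The next example shows that this
condition cannot be omitted.

\begin{Example}\label{counter}
Let $n=2$, $T=2\pi$, $0<\delta\le1$, and
\[
V(x,y)=\big(\tfrac52+\tanh x\big)U(y)-\tfrac\delta2\tanh^2x,
\qquad U(y)=1-e^{-y^2/2}.
\]
System \eqref{sys} reads
\begin{equation}\label{ex}
\ddot x=\big(\delta\tanh x-U(y)\big)\sech^2x,\qquad
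\ddot y=-\big(\tfrac52+\tanh x\big)e^{-y^2/2}\,y.
\end{equation}
The gradient $V'$ is bounded, so (ii) holds with $V''(\infty)=0$. Its only zero
is the origin, where $V''(0)=\diag(-\delta,\frac52)$. Hence $\bK=\emptyset$,
and for $k=1$ the two sides of \eqref{ineq} are $0$ and $-1$. Thus the
hypotheses of Theorems 5.2.1 and 5.2.2 of \cite{FRR} are satisfied. We claim
that for small $\delta$ the only $2\pi$-periodic solution is $0$.

Let $(x,y)$ be such a solution. Below, $C$ denotes constants that depend
neither on $\delta$ nor on the solution. The right-hand sides of \eqref{ex} are
bounded, so $|\dot x|,|\dot y|\le C$. Since $|(\log\sech^2)'|\le2$, it follows
that
\[
\max_t\,\sech^2x(t)\le C\min_t\,\sech^2x(t).
\]
Integrating the first equation over a period gives
$\int U(y)\sech^2x\le\delta\int\sech^2x$, and so $\int U(y)\le C\delta$.
Together with $|\dot y|\le C$, this shows that $\max|y|\to0$ as $\delta\to0$,
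uniformly over all solutions.

For small $\delta$ the second equation therefore has the form
$\ddot y+b(t)y=0$ with $|b(t)-\frac52|\le\frac54$. As
$|m^2-\frac52|\ge\frac32$ for every integer $m$,
\[
\tfrac32\|y\|_{L^2}\le\|\ddot y+\tfrac52y\|_{L^2}\le\tfrac54\|y\|_{L^2},
\]
so $y=0$. Multiplying the first equation by $x$ and integrating, we now get
\[
-\int\dot x^2=\delta\int x\tanh x\,\sech^2x.
\]
The integrand on the right is positive wherever $x\neq0$, so $x=0$ as well.
\end{Example}

\begin{Remark}
In this example $V''(\infty)$ is singular. We do not know whether (iii$_T$) can
be omitted when $V''(\infty)$ is invertible but resonant. The argument of
\cite{FRR} does not settle that case either, since it uses (F.4).
\end{Remark}

\end{document}
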